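# The exact mixing condition for asymptotic normality of cluster and ordinal-pattern counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oesting and Schnurr proved a central limit theorem for counts of extreme clusters and their ordinal patterns. They assumed Condition (M) of Davis and Mikosch, polynomial mixing, and a restriction on the threshold. We show that Condition (M) alone suffices, and then weaken it to a criterion that is necessary and sufficient, for every mixing rate, for the theorem to hold throughout the corresponding class of series. The limit theorem is functional and extends to empirical thresholds. For max-stable series we prove it without mixing, assuming only that the tail dependence coefficients are summable.

## 1. Setting and known results

Let $X=(X_k)_{k\in\mathbb Z}$ be nonnegative, strictly stationary and regularly varying, with tail process $Y$ [1]. Write $\alpha_h\le\beta_h$ for its strong mixing and absolute regularity coefficients. Fix $t\ge0$, put $\mathbf X_k=(X_{k-1},\dots,X_{k+t})$, and define $\mathbf Y_k$ likewise. Call a Borel set
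$$A\subset A^*:=[0,\infty)\times(1,\infty)\times[0,\infty)^t$$
*admissible* if $P(\mathbf Y_0\in\partial A)=0$, the boundary being taken in $[0,\infty)^{t+2}$.

Throughout, $u_n\to\infty$, $p_n=P(X_0>u_n)$ and $np_n\to\infty$. For admissible $A_1,\dots,A_d$ let
$$\xi_k=\big(1\{\mathbf X_k\in u_nA_j\}\big)_{j\le d},\qquad c_{jl}(h)=P(\mathbf Y_0\in A_j,\ \mathbf Y_h\in A_l),\tag{1}$$
$$G_n(s)=\frac1{\sqrt{np_n}}\sum_{1\le k\le ns}(\xi_k-E\xi_k),\qquad \Sigma=c(0)+\sum_{h\ge1}\big(c(h)+c(h)^\top\big).\tag{2}$$
"The CLT" means $G_n(1)\Rightarrow N(0,\Sigma)$. "The FCLT" means that $G_n$ converges weakly in $D([0,1],\mathbb R^d)$ to Brownian motion with covariance matrix $\Sigma$. Both include convergence of the series for $\Sigma$.

Let $r_n\to\infty$ be integers with $r_np_n\to0$, and put $\rho_n(h)=P(X_h>u_n\mid X_0>u_n)$. The standard anticlustering condition is
$$\mathrm{AC}(r_n):\qquad \lim_{k\to\infty}\limsup_{n\to\infty}\sum_{h=k}^{r_n}\rho_n(h)=0.$$
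Condition (M) consists of $\mathrm{AC}(r_n)$ and $\sum_{h\ge r_n}\alpha_h=o(p_n)$.

The best previous results known to me are the following.

- **Davis and Mikosch** [2, Theorem 3.2] prove the CLT under (M) and $np_n\alpha_{r_n}\to0$. They also require either $np_n^3\to\infty$, or both $r_n^3=o(np_n)$ and $\sum_{r_n\le h\le 1/p_n}\alpha_h=o(np_n^4)$.
- **Oesting and Schnurr** [3, Theorem 4.4] prove it under (M) and $\alpha_h=O(h^{-\delta})$ with $\delta\ge2$. They require $n^{\delta/(4+\delta)}p_n\to\infty$ if $\delta>2$, and $np_n^3/\log^2p_n\to\infty$ if $\delta=2$.
- **Block methods** assume a condition of the type $(n/r_n)\beta_{l_n}\to0$ with $l_n=o(r_n)$, together with variance and negligibility conditions. See Drees and Rootzén [5], Kulik, Soulier and Wintenberger [6], Drees and Neblung [7], and, for functions of one coordinate under strong mixing, Rootzén, Leadbetter and de Haan [4]. These works also cover functionals not considered here. Empirical thresholds are treated under $\beta$-mixing in [6, 8]. There is a counterexample in [6], but it violates anticlustering.
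- **Oesting and Rapp** [9] treat max-stable series with $\sum_h\chi(h)<\infty$, where $\chi(h)=2-\theta(h)$ and $\theta$ is the extremal coefficient function. Their sets are the orthants $\{x_i>1,\ i\in T\}$, which do not describe ordinal patterns. For general sets, [3, Proposition 5.1] requires, among other things, $\sum_hh^2\chi(h)<\infty$.

## 2. New results

A *rate* is a nonincreasing function $a:\mathbb N_0\to[0,1]$ tending to zero. Define
$$\ell_n=\max\{h\ge0:\ na(h)\ge h\}.$$
Our criterion, in which empty sums are zero, is
$$\lim_{K\to\infty}\ \limsup_{n\to\infty}\ \frac1{p_n}\sum_{h=Kr_n}^{\ell_n}a(h)=0.\tag{W}$$
Compared with (M), the sum starts later and stops at $\ell_n$. In particular, $a$ need not be summable. Write $\mathrm{AC}^*(r_n)$ if $\mathrm{AC}(Kr_n)$ holds for every $K\in\mathbb N$.

**Theorem 1 (sufficiency).** Let $a$ be a rate with $\alpha_h\le a(h)$ for $h\ge1$. If $\mathrm{AC}^*(r_n)$ and (W) hold, then the FCLT holds. If $\alpha_{\lceil r_n/2\rceil}=o(r_np_n)$, then $\mathrm{AC}^*(r_n)$ may be replaced by $\mathrm{AC}(r_n)$.

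**Theorem 2 (necessity).** Let $a$ be any rate. Let $0<u_n\to\infty$ be strictly increasing and $r_n\to\infty$ nondecreasing, with $r_n=o(u_n)$ and $u_n=o(n)$. Suppose that (W) fails with $1/u_n$ in place of $p_n$. Then there is a stationary regularly varying series such that:

1. $P(X_0>x)\sim1/x$, and $Y_h=0$ for $h\ne0$;
2. $\alpha_h\le\beta_h\le a(h)$ for all $h\ge1$;
3. $\sum_{h=1}^{Kr_n}\rho_n(h)\to0$ for every $K$;
4. the CLT fails for the set $A^*$.

For such $a,u_n,r_n$, therefore, **(W) holds if and only if the CLT holds for every regularly varying series with tail $\sim1/x$, $\alpha_h\le a(h)$ and $\mathrm{AC}^*(r_n)$.** The equivalence remains true with $\beta$ in place of $\alpha$, or the FCLT in place of the CLT. It is a statement about the class: an individual series can satisfy the CLT without (W).

**Corollary 3.** Assume $\mathrm{AC}(r_n)$. Each of the following implies the FCLT.

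- (a) $\sum_{h\ge r_n}\alpha_h=o(p_n)$. That is, Condition (M) alone suffices.
- (b) $(n/r_n)\,\alpha_{\lceil r_n/2\rceil}=O(1)$.
- (c) $\alpha_h\le a(h)=\min(1,Ch^{-\delta})$ for some $C,\delta>0$, and
$$\min(n,\ r_n^2/p_n)=O(r_n^{1+\delta}).\tag{3}$$

For the rate in (c), condition (3) is equivalent to (W).

Part (a) removes all the additional hypotheses of [2] and [3] listed above. Part (b) weakens the block condition. Part (c) gives the exact boundary for polynomial mixing, including the critical case and exponents $\delta<2$.

**Theorem 4 (max-stable series).** Let $X$ be stationary and max-stable with Fréchet margins and $\sum_h\chi(h)<\infty$. Then the FCLT holds for all admissible sets and all $u_n\to\infty$ with $np_n\to\infty$.

This hypothesis cannot be weakened, because $\Sigma=1+2\sum_{h\ge1}\chi(h)$ for $A^*$. A Brown–Resnick series with semivariogram $\gamma$ has $\chi(h)\le e^{-\gamma(h)/4}$. Thus $\liminf\gamma(h)/\log h>4$ suffices, whereas [3, Corollary 5.2] assumes polynomial growth of $\gamma$.

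For empirical thresholds, consider sets satisfying
$$\big|1\{\mathbf x\in uA\}-1\{\mathbf x\in vA\}\big|\le\sum_{j=-1}^t1\{u<x_j\le v\}\qquad(0<u<v).\tag{4}$$
This holds for $A^*$ and for all cluster-size and ordinal-pattern sets of [3]. Indeed, for these sets membership in $uA$ depends on $u$ only through which coordinates exceed $u$. Put
$$N_u(A)=\sum_{i=1}^n1\{\mathbf X_i\in uA\},\qquad P_u(A)=P(\mathbf X_0\in uA),\qquad \mu_j=P(\mathbf Y_0\in A_j).$$

**Theorem 5 (empirical thresholds).** Let $X_0$ have a continuous distribution, let $np_n=k_n\in\mathbb N$, and let $\hat u$ be the $(k_n+1)$th largest of $X_1,\dots,X_n$. Assume the hypotheses of Theorem 4, or those of Theorem 1 at the level $\vartheta u_n$ for some $\vartheta\in(0,1)$. If $A_1,\dots,A_d$ are admissible and satisfy (4), and $\mu_1>0$, then
$$\sqrt{k_n}\left(\frac{N_{\hat u}(A_j)}{N_{\hat u}(A_1)}-\frac{P_{\hat u}(A_j)}{P_{\hat u}(A_1)}\right)_{j\le d}\Rightarrow\left(\frac{\mu_1Z_j-\mu_jZ_1}{\mu_1^2}\right)_{j\le d},\qquad Z\sim N(0,\Sigma).$$

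This is the limit obtained for deterministic thresholds in [3, Corollary 4.6].

## 3. Preliminaries

We often omit the index $n$. For vectors and matrices, $|\cdot|$ is the largest absolute value of an entry.

A *window array at level $u_n$* is a sequence $\xi_k=f_n(\mathbf X_k)\in\mathbb R^d$, with $f_n$ measurable, such that
$$|f_n(\mathbf x)|\le1\{x_0>u_n\},\qquad c(h):=\lim_np_n^{-1}E[\xi_0\xi_h^\top]\ \text{ exists for each }h\ge0.$$
We prove Theorems 1 and 4 for all window arrays, with $G_n$ and $\Sigma$ given by (2). Write $I_k=1\{X_k>u_n\}$.

**Lemma 6.** Formula (1) defines a window array, with the stated $c(h)$.

*Proof.* By the definition of $Y$, it suffices to show that $P(\mathbf Y_h\in\partial A)=0$ for admissible $A$. Let $\varphi\ge0$ be bounded, continuous and zero on $\{x_0\le1\}$. By stationarity,
$$E\varphi(\mathbf Y_h)=\lim_{u\to\infty}\frac{E[\varphi(\mathbf X_h/u);X_0>u]}{P(X_0>u)}\le\lim_{u\to\infty}\frac{E\varphi(\mathbf X_0/u)}{P(X_0>u)}=E\varphi(\mathbf Y_0).$$
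So on the open set $\{x_0>1\}$, the law of $\mathbf Y_h$ is bounded by that of $\mathbf Y_0$. Hence $P(\mathbf Y_h\in\partial A)\le P(Y_h=1)$. This probability is zero, because $Y_0$ is Pareto and independent of $Y/Y_0$ [1, Theorem 3.1]. ∎

**Lemma 7.** For $B=I_1+\dots+I_b$ and $k\in\mathbb N$,
$$E[B^2;B\ge4k]\le4bp\sum_{h=k}^b\rho_n(h).$$

*Proof.* There are $B^2$ ordered pairs of exceedance times, and at most $2kB$ of them have distance less than $k$. If $B\ge4k$, at least half therefore have distance at least $k$, so $B^2\le4\sum_{j-i\ge k}I_iI_j$. Take expectations. ∎

**Lemma 8.** If $\mathrm{AC}(r_n)$ holds and $\alpha_{\lceil r_n/2\rceil}=o(r_np_n)$, then $\mathrm{AC}^*(r_n)$ holds.

*Proof.* Put $b=\lfloor r/4\rfloor$ and $B_j=\sum_{jb<i\le(j+1)b}I_i$. For large $n$ we have $r\le5b$, and so
$$bp\sum_{r<h\le Kr}\rho_n(h)\le\sum_{j=4}^{5K}E[B_0B_j].$$
For $j\ge4$, blocks $0$ and $j$ are at distance at least $r/2$. Split according to whether $\max(B_0,B_j)<4k$. By Lemma 7,
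$$\begin{aligned}E[B_0B_j]&\le16k^2P(B_0>0,B_j>0)+2E[B_0^2;B_0\ge4k]\\&\le16k^2\big(b^2p^2+\alpha_{\lceil r/2\rceil}\big)+8bp\sum_{h=k}^r\rho_n(h).\end{aligned}$$
Divide by $bp$, and let $n\to\infty$ and then $k\to\infty$. This gives $\sum_{r<h\le Kr}\rho_n(h)\to0$. ∎

We use two standard facts.

**Mixing inequality.** Let $U,U'$ be real, bounded by $1$, and measurable for $\sigma$-fields $\mathcal G,\mathcal F$ with strong mixing coefficient $\alpha$. Then $|\operatorname{Cov}(U,U')|\le4\alpha$. Taking $U'$ to be a sign gives $E|E(U\mid\mathcal F)-EU|\le4\alpha$.

**Martingale FCLT** [10, Theorem VIII.3.33]. Let $M_{n,i}$ be square-integrable martingale differences in $\mathbb R^d$, and let $N_n\to\infty$. Suppose that
$$\sum_{i\le N_n}E[|M_{n,i}|^2;|M_{n,i}|>\varepsilon]\to0,\qquad \sum_{i\le N_ns}E(M_{n,i}M_{n,i}^\top\mid\mathcal F_{n,i-1})\overset P\to s\Sigma'$$
for all $\varepsilon>0$ and $s\in[0,1]$. Then the process $\sum_{i\le N_ns}M_{n,i}$ converges to Brownian motion with the possibly singular covariance matrix $\Sigma'$.

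## 4. Proof of Theorem 1 and Corollary 3

The last sentence of Theorem 1 is Lemma 8, so assume $\mathrm{AC}^*(r_n)$ and (W).

Replace $a(h)$ by $a(h-t-1)$ for $h>t+1$, and by $1$ otherwise. The new rate bounds the strong mixing coefficients of $(\xi_k)$. It increases $\ell_n$ by at most $t+1$. For large $n$, its sum in (W) with $K+1$ is thus at most the old sum with $K$, so (W) still holds.

**Step 1: block lengths.** The key point is a dichotomy: either $\ell_n$ lies within the anticlustering range, or (W) forces $\ell_n=o(\sqrt{np})$.

By $\mathrm{AC}^*$, we have $\sum_{h=r}^{Kr}\rho_n(h)\to0$ for each $K$. Choose integers $K_n\to\infty$ so slowly that $R=K_n^2r$ satisfies $Rp\to0$ and $\sum_{h=r}^R\rho_n(h)\to0$. Then $\mathrm{AC}(R_n)$ holds. With $m=K_nr$, (W) gives
$$\varepsilon_n:=p^{-1}\sum_{h=m}^{\ell}a(h)\to0.$$
By passing to subsequences, we may assume that one of the following cases holds for all $n$.

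*Case I: $\ell<2m$.* Put $g=2m$ and $L=R$.

*Case II: $\ell\ge2m$.* The definition of $\ell$ and the monotonicity of $a$ give
$$\frac{\ell^2}n\le\ell\,a(\ell)\le2\varepsilon_np.$$
Put $g=\ell+1$ and $L=g\lceil\varepsilon_n^{-1/4}\rceil$. Then
$$L=o(\sqrt{np}),\qquad\sum_{h=m}^La(h)\le\varepsilon_np+La(\ell)=o(p).$$

In both cases $g>\ell$, so $na(g)<g$. With $N=\lfloor n/L\rfloor$, we have in both cases
$$g\to\infty,\quad g=o(L),\quad N\to\infty,\quad Na(g)\le g/L\to0,\quad\sum_{R<h\le L}a(h)=o(p).\tag{5}$$

**Step 2: variances.** For fixed $h$, $p^{-1}\operatorname{Cov}(\xi_0,\xi_h)\to c(h)$. Moreover,
$$p^{-1}\sum_{h=k}^L|\operatorname{Cov}(\xi_0,\xi_h)|\le\sum_{h=k}^R\rho_n(h)+Rp+\frac4p\sum_{R<h\le L}a(h).$$
The right side vanishes as $n\to\infty$ and then $k\to\infty$. Hence $\sum_h|c(h)|<\infty$, and
$$\frac1{bp}\operatorname{Cov}\Big(\sum_{k=1}^b\xi_k\Big)\to\Sigma\qquad\text{whenever }b\to\infty,\ b\le L.\tag{6}$$

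**Step 3: Lindeberg's condition.** Put $\Delta_i=(np)^{-1/2}\sum_{(i-1)L<k\le iL}|\xi_k-E\xi_k|$. We claim that
$$N\,E[\Delta_1^2;\Delta_1>\varepsilon]\to0\qquad\text{for every }\varepsilon>0.\tag{7}$$
In Case II this holds because $\Delta_1\le2L/\sqrt{np}\to0$.

In Case I, $\sqrt{np}\,\Delta_1\le B+Lp$, where $B=I_1+\dots+I_L$ and $Lp\to0$. Fix $k$. For large $n$, the event $\Delta_1>\varepsilon$ implies $B\ge4k$ and $\Delta_1^2\le4B^2/(np)$. By Lemma 7, the left side of (7) is then at most $16\sum_{h=k}^R\rho_n(h)$. Now apply $\mathrm{AC}(R_n)$.

**Step 4: convergence.** Split each segment $((i-1)L,iL]$ into a long block of length $L-g$ and a short block of length $g$. For large $n$, distinct blocks of the same kind are at distance greater than $g$.

Fix one kind. Let $V_i$ be the sum of $(\xi_k-E\xi_k)/\sqrt{np}$ over its $i$th block, so that $|V_i|\le\Delta_i$. Let $\Sigma'=\Sigma$ for long blocks and $\Sigma'=0$ for short blocks. Set
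$$U_i=V_i1\{|V_i|\le1\},\quad\mathcal F_i=\sigma(V_1,\dots,V_i),\quad e_i=E(U_i\mid\mathcal F_{i-1}),\quad M_i=U_i-e_i.$$
By (5), (6) and (7),
$$P(U_i\ne V_i\text{ for some }i\le N)\to0,\qquad N|EU_1|\to0,\qquad N\,E[U_1U_1^\top]\to\Sigma'.$$
The mixing inequality and (5) give
$$\sum_{i\le N}E|e_i|\le N|EU_1|+4dNa(g)\to0,$$
$$\sum_{i\le N}E\big|E(U_iU_i^\top\mid\mathcal F_{i-1})-E[U_1U_1^\top]\big|\le4d^2Na(g)\to0.$$
Since $|e_i|\le1$, it follows that $\sum_{i\le ns/L}E(M_iM_i^\top\mid\mathcal F_{i-1})\to s\Sigma'$ in probability. The Lindeberg condition for $(M_i)$ follows from (7) and
$$|M_i|^21\{|M_i|>2\varepsilon\}\le4\Delta_i^21\{\Delta_i>\varepsilon\}+4|e_i|.$$

By the martingale FCLT, $\sum_{i\le ns/L}M_i$ converges to Brownian motion with covariance $\Sigma'$, and hence so does $\sum_{i\le ns/L}V_i$. In particular the short blocks are uniformly negligible. The incomplete last segment contributes at most $\max_{i\le N+1}\Delta_i$, which is $o_P(1)$ by (7). This proves Theorem 1. ∎

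**Proof of Corollary 3.** (a) Take $a(h)=\alpha_h$. Then (W) is immediate, and $\mathrm{AC}^*$ follows from $\rho_n(h)\le p+\alpha_h/p$.

(b) Take $a(h)=\alpha_h$. We have $\alpha_{\lceil r/2\rceil}=O(r/n)=o(rp)$. If $\ell\ge r$, then $\ell\le n\alpha_\ell=O(r)$. So the sum in (W) is empty for large $K$.

(c) Suppose $\min(n,r^2/p)\le Mr^{1+\delta}$. Then
$$\frac{a(\lceil r/2\rceil)}{rp}\le\frac{2^\delta CM}{\min(np,r^2)}\to0.$$
For large $n$, $\ell_n=\lfloor(Cn)^{1/(1+\delta)}\rfloor$. For indices with $n\le Mr^{1+\delta}$, the sum in (W) is thus empty once $K^{1+\delta}>CM$. For the remaining indices $r^{1-\delta}\le Mp$. For large $n$ this forces $\delta>1$, and the sum is $O((Kr)^{1-\delta})=O(K^{1-\delta}p)$. So (W) holds and Theorem 1 applies.

Conversely, if (3) fails, then $\ell/r\to\infty$ and $r^{1-\delta}/p\to\infty$ along a subsequence. For each fixed $K$, the normalized sum in (W) is eventually at least $Kr\,a(2Kr)/p$ along it, and this tends to infinity. ∎

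## 5. Proof of Theorem 2

We add rare arithmetic progressions of exceedances to an independent sequence. Most pairs within a progression are much further apart than $r_n$, so the progressions change the variance without violating anticlustering. For earlier counterexamples showing that mixing conditions are sharp, in the case of fixed summands, see [11, 12].

Since (W) fails, there is $c_0\in(0,1]$ such that, for every $K$, infinitely many $n$ satisfy
$$\sum_{h=Kr_n}^{\ell_n}a(h)\ge c_0/u_n.\tag{8}$$
Put $\kappa=c_0/8$. Note that $\ell_n=o(n)$, because $\ell_n/n\le a(\ell_n)$ and $a\to0$.

**One layer.** Fix a pair $(K,n)$ satisfying (8), and put $w=\lceil\sqrt{n/u_n}\rceil$. Let $Q$ be the finite set of integers $q\ge0$ for which some $h\in[Kr_n,\ell_n]$ has $2^{-q}\le a(h)<2^{1-q}$. Let $h_q$ be the largest such $h$, and define
$$\lambda_q'=\frac{2^{-q}}{4h_q},\qquad w_q=\min(h_q,w).$$

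We have $\sum_q\lambda_q'w_q^2\ge\kappa/u_n$. Indeed, if $w_q=h_q$ for all $q$, this sum equals $\frac14\sum_q2^{-q}h_q$, which is at least one eighth of the sum in (8). Otherwise some $w_q$ equals $w$, and that term suffices because $\lambda_q'\ge a(h_q)/(8h_q)\ge1/(8n)$. Multiplying by a common factor, we obtain $0<\lambda_q\le\lambda_q'$ with
$$\sum_{q\in Q}\lambda_qw_q^2=\kappa/u_n.\tag{9}$$

Put $g_q=\lfloor h_q/w_q\rfloor\ge h_q/(2w_q)$ and
$$\Gamma_q=\{0,g_q,\dots,(w_q-1)g_q\}\subset[0,h_q).$$
Take independent Poisson variables $\Pi_{q,i}$ with mean $\lambda_q$, for $q\in Q$ and $i\in\mathbb Z$. Define the stationary sequence
$$C_k=\sum_{q,i}\Pi_{q,i}\,1\{k\in i+\Gamma_q\}.$$
By (9),
$$EC_0=\sum_q\lambda_qw_q\le\frac{\kappa}{u_n\min(Kr_n,w)},\tag{10}$$
$$\sum_{h=1}^b\operatorname{Cov}(C_0,C_h)\le\sum_q\lambda_qw_q\frac b{g_q}\le\frac{2\kappa b}{u_nKr_n}\qquad(b\ge1).\tag{11}$$

Write $T=\sum_{k=1}^nC_k=\sum_{q,i}z_{q,i}\Pi_{q,i}$, where $z_{q,i}=\#\big((i+\Gamma_q)\cap[1,n]\big)$. We have $z_{q,i}\le w_q$, with equality for at least $n-\ell_n$ values of $i$, and $\sum_iz_{q,i}=nw_q$. Consequently the variance and fourth cumulant of $T$ satisfy
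$$\kappa\frac{n-\ell_n}{u_n}\le\operatorname{Var}T\le\kappa\frac n{u_n},\qquad \operatorname{cum}_4(T)=\sum_{q,i}\lambda_qz_{q,i}^4\le w^2\operatorname{Var}T.\tag{12}$$

**The series.** Take independent layers $C^{(j)}$, $j\ge1$, for pairs $(2^j,n_j)$ satisfying (8). Choose $1=n_0<n_1<n_2<\cdots$ inductively so that the sets $Q_j$ are disjoint and
$$m_j:=EC_0^{(j)}\le2^{-j}\min\big(u_{n_j}^{-1},\,n_{j-1}^{-2}\big).\tag{13}$$
This is possible by (10), and because every $q\in Q$ has $2^{-q}\le a(Kr_n)$, which tends to zero with $n$.

Put $v_j=\min(u_{n_j+1},2u_{n_j})$, so that $v_j>u_n$ if and only if $n\le n_j$. Let $\zeta_k$, $k\in\mathbb Z$, be independent Poisson processes on $(0,\infty)$ with intensity $x^{-2}dx$, independent of the layers. Define $X_k$ as the maximum of the points of $\zeta_k$ and of those $v_j$ for which $C_k^{(j)}\ge1$. Since $\sum_jm_j<\infty$, this is a finite stationary series, and
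$$\{X_k>x\}=\{J_k(x)\ge1\},\qquad J_k(x):=\zeta_k((x,\infty))+\sum_{j:v_j>x}C_k^{(j)}.$$

**Property 1.** By (13), $x\sum_{v_j>x}m_j\le\sum_{v_j>x}2^{1-j}\to0$. Thus $J_k(x)$ is Poisson with mean $\Lambda(x)\sim1/x$, and $P(X_0>x)\sim1/x$. For $h\ne0$ and $0<\varepsilon\le1$,
$$P(X_0>x,\ X_h>\varepsilon x)\le\frac1{\varepsilon x^2}+2\sum_{v_j>\varepsilon x}m_j=o(1/x).$$
So $X$ is regularly varying with the stated tail process.

**Property 2.** A translate of $\Gamma_q$ can meet both $(-\infty,0]$ and $[h,\infty)$ only if $h_q>h$, which implies $2^{-q}\le a(h)$. At most $h_q$ translates do so. As the $Q_j$ are disjoint, the Poisson variables of all such translates, over all layers, have total mean at most
$$\sum_{q:\,2^{-q}\le a(h)}2^{-q}/4\le a(h)/2.$$
Rebuild $(X_k)_{k\ge h}$ with these variables replaced by independent copies. The result has the same law and is independent of $(X_k)_{k\le0}$. It differs from the original with probability at most $a(h)$. Hence $\beta_h\le a(h)$.

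**Property 3.** Use $I_0I_h\le J_0(u_n)J_h(u_n)$, then (11), then the monotonicity of $u_n$ and $r_n$:
$$\sum_{h=1}^{Kr_n}E[I_0I_h]\le Kr_n\Lambda(u_n)^2+\sum_{j:\,n_j\ge n}\frac{2\kappa Kr_n}{u_{n_j}2^jr_{n_j}}=o(1/u_n).$$

**Property 4.** Let $n=n_j$, $J_k=J_k(u_n)$ and $\Lambda=\Lambda(u_n)$. Then
$$\sum_{k=1}^nJ_k=T^\circ+T_j+T',$$
with independent summands. Here $T^\circ$ is Poisson with mean $n/u_n$, $T_j$ is the variable in (12) for layer $j$, and $T'$ comes from the later layers. By (13), $\operatorname{Var}T'\le n^2\sum_{i>j}m_i\le1$.

The pair $(J_0,J_h)$ has the form $(U+U',U+U'')$ with independent Poisson variables, where $EU=\gamma_h:=\operatorname{Cov}(J_0,J_h)\in[0,\Lambda]$. Direct calculation gives, uniformly in $h\ge0$,
$$\operatorname{Cov}(J_0-I_0,\ J_h-I_h)=\gamma_h-2e^{-\Lambda}\gamma_h+e^{-2\Lambda}(e^{\gamma_h}-1)=O(\Lambda\gamma_h).$$
Therefore
$$\operatorname{Var}\sum_{k=1}^n(J_k-I_k)=O(\Lambda)\operatorname{Var}\sum_{k=1}^nJ_k=o(n/u_n).$$
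For the set $A^*$, it follows that along $n=n_j$,
$$G_n(1)=\frac{T^\circ+T_j-E(T^\circ+T_j)}{\sqrt{n/u_n}}+o_P(1).$$
By (12), the fraction has bounded fourth moment and variance tending to $1+\kappa$. Each of its weak limit points thus has variance $1+\kappa$. But $\Sigma=1$ by Property 1, so the CLT fails. ∎

## 6. Proof of Theorem 4

Raising $X$ to a positive power, or rescaling it, changes neither $\chi$ nor the class of window arrays. So assume unit Fréchet margins and $u\ge1$. Then $p\le1/u\le2p$.

By de Haan's representation [13], $X_k=\sup_{\phi\in\eta}\phi_k$, where $\eta$ is a Poisson process on $[0,\infty)^{\mathbb Z}\setminus\{0\}$. Its $\sigma$-finite intensity $\nu$ satisfies $\nu(\phi_i>x,\phi_j>x)=\chi(i-j)/x$, with $\chi(0)=1$. In particular,
$$\nu(\phi_i>x,\ \phi_j>y)\le\chi(i-j)(x^{-1}+y^{-1}).\tag{14}$$

Write $D_\phi F(\eta)=F(\eta+\delta_\phi)-F(\eta)$. We use the Poisson covariance identity [14, Theorem 20.2]. If $F,F'$ are square integrable and $DF,DF'\in L^2(P\otimes\nu)$, then
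$$\operatorname{Cov}(F,F')=\int_0^1E\int D_\phi F(\eta)\,D_\phi F'(\eta^{(s)})\,\nu(d\phi)\,ds.\tag{15}$$
Here $\eta^{(s)}$ is an $s$-thinning of $\eta$ plus an independent Poisson process of intensity $(1-s)\nu$, so it has the law of $\eta$. Related identities for max-stable vectors appear in [15].

Call a real function $\varphi$ of finitely many vectors *1-Lipschitz* if $|\varphi(x)-\varphi(y)|\le\sum_k|x_k-y_k|$. Define the even summable sequence
$$\omega(h)=16(t+3)^2\sum_{|i|\le t+1}\chi(h+i).$$
The next bound needs neither monotonicity nor continuity of $f_n$.

**Lemma 9.** For finite $S,S'\subset\mathbb Z$ and 1-Lipschitz $\varphi,\psi$,
$$\big|\operatorname{Cov}\big(\varphi((\xi_k)_{k\in S}),\ \psi((\xi_l)_{l\in S'})\big)\big|\le p\sum_{k\in S}\sum_{l\in S'}\omega(k-l).$$

*Proof.* Adding $\phi$ can change $\xi_k$ only if $\phi_k>u$, or if $X_k>u$ and $\phi$ raises a coordinate of the window. Thus
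$$|D_\phi\xi_k|\le2\cdot1\{\phi_k>u\}+2I_k\sum_{j=k-1}^{k+t}1\{\phi_j>X_j\}.$$
Each of these $t+3$ terms has the form $2J\,1\{\phi_j>T\}$, with $(J,T)=(1,u)$ or $(I_k,X_j)$.

In both cases $E[J/T]\le1/u$. For the second case, note that
$$P(X_k\le u,\ X_j\le x)=e^{-\nu(\phi_k>u\text{ or }\phi_j>x)}\ge P(X_k\le u)P(X_j\le x).$$
Hence $P(X_k>u,X_j\le x)\le p\,P(X_j\le x)$. Integrating gives $E[I_k/X_j]\le p\,E[1/X_j]=p$.

Let $\eta'$ be any copy of $\eta$, possibly dependent on it. Take one term for $\xi_k(\eta)$ and one, marked with primes, for $\xi_l(\eta')$. By (14),
$$E\int JJ'\,1\{\phi_j>T,\ \phi_{j'}>T'\}\,\nu(d\phi)\le\chi(j-j')\,E\Big[\frac JT+\frac{J'}{T'}\Big]\le4p\,\chi(j-j').$$
Summing over the terms yields
$$E\int|D_\phi\xi_k(\eta)|\,|D_\phi\xi_l(\eta')|\,\nu(d\phi)\le p\,\omega(k-l).$$
Finally, $|D_\phi\varphi((\xi_k)_{k\in S})|\le\sum_{k\in S}|D_\phi\xi_k|$, and similarly for $\psi$. Taking $\eta'=\eta$ verifies the integrability hypothesis of (15). Taking $\eta'=\eta^{(s)}$ proves the lemma. ∎

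**Finite-dimensional distributions.** We follow Newman's method [16]. Choose integers $b\to\infty$ with $b=o(\sqrt{np})$, and put $N=\lfloor n/b\rfloor$. Let $V_i$ be the sum of $(\xi_k-E\xi_k)/\sqrt{np}$ over $((i-1)b,ib]$. Then
$$|V_i|\le\frac{2b}{\sqrt{np}}\to0,\qquad\sup_s\Big|G_n(s)-\sum_{i\le ns/b}V_i\Big|\le\frac{2b}{\sqrt{np}}.$$
Lemma 9 gives $|\operatorname{Cov}(\xi_0,\xi_h)|\le p\,\omega(h)$. By dominated convergence, $\Sigma$ is finite and the limit in (6) holds for any block lengths tending to infinity. In particular $N\operatorname{Cov}(V_1)\to\Sigma$.

Put $\tau_n=\sum_{h\ge1}\min(1,h/b)\,\omega(h)$, which tends to zero. For 1-Lipschitz $\varphi,\psi$, Lemma 9 gives
$$\big|\operatorname{Cov}\big(\varphi(V_1,\dots,V_{i-1}),\ \psi(V_i)\big)\big|\le\tau_n/N.\tag{16}$$
Apply (16) to sines and cosines and telescope. For uniformly bounded $z_1,\dots,z_N\in\mathbb R^d$, we obtain
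$$\Big|E\exp\Big(\mathrm i\sum_{j\le N}z_j^\top V_j\Big)-\prod_{j\le N}E\exp(\mathrm iz_j^\top V_j)\Big|=O(\tau_n).$$
Lindeberg's theorem for independent copies of the $V_j$ now gives the Brownian finite-dimensional limits.

**Tightness.** It suffices to treat one coordinate, so let $d=1$ and $\Sigma=\sigma^2$. We use Garsia's pathwise form of Doob's inequality, as in [17]. For $\lambda>0$, put $S_i=V_1+\dots+V_i$ and $M_i=\max_{0\le j\le i}(S_j-\lambda)_+$. Then
$$M_i^2-M_{i-1}^2\le2(S_i-\lambda)(M_i-M_{i-1}).$$
Sum by parts and use $2(S_m-\lambda)M_m\le\frac12M_m^2+2(S_m-\lambda)_+^2$. This gives
$$M_m^2\le4(S_m-\lambda)_+^2-4\sum_{i=1}^mM_{i-1}V_i.$$
Since $M_{i-1}$ is a 1-Lipschitz function of $V_1,\dots,V_{i-1}$, (16) yields
$$EM_m^2\le4E(S_m-\lambda)_+^2+4\tau_n\qquad(m\le N).$$

Take $m=\lceil\delta n/b\rceil$ with $0<\delta<1$. Then $S_m\Rightarrow\sigma\sqrt\delta Z$, with $Z$ standard normal, and the second moments converge. Hence $S_m^2$ is uniformly integrable. Applying the last bound to both signs,
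$$\limsup_nP\Big(\max_{j\le m}|S_j|>2\lambda\Big)\le8\lambda^{-2}E(\sigma\sqrt\delta Z-\lambda)_+^2=o(\delta)\qquad(\delta\downarrow0).$$
Stationarity and a union bound over $\lceil1/\delta\rceil$ intervals give
$$\lim_{\delta\downarrow0}\limsup_nP\Big(\sup_{|s-s'|\le\delta}|G_n(s)-G_n(s')|>7\lambda\Big)=0.$$
This proves tightness, and Theorem 4. ∎

## 7. Proof of Theorem 5

We use a finite grid in a shrinking neighbourhood of $u_n$, in the spirit of Ghosh [18]. In the max-stable case, take $\vartheta=1/2$. By regular variation, $P(X_0>\vartheta u_n)/p_n$ tends to a finite constant greater than $1$. So the hypotheses hold at both levels $\vartheta u_n$ and $u_n$.

Write $k=k_n$ and
$$H_n(u,A)=k^{-1/2}\big(N_u(A)-nP_u(A)\big).$$
For fixed $y\in\mathbb R$ and large $n$, choose $u(y)$ with $nP(X_0>u(y))=k+y\sqrt k$, taking $u(0)=u_n$. Then $u(y)$ decreases in $y$, and $u(y)>\vartheta u_n$ eventually.

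Let $A$ satisfy (4), and put $\xi_i=1\{\mathbf X_i\in u(y)A\}-1\{\mathbf X_i\in u_nA\}$. Then
$$E\xi_0^2\le(t+2)|y|\sqrt k/n=o(p_n).$$
So $(\xi_i)$ is a window array at level $\vartheta u_n$ with all $c(h)=0$. Section 4 or Section 6 gives
$$H_n(u(y),A)-H_n(u_n,A)\overset P\to0.\tag{17}$$
For $A=A^*$ and $\varepsilon>0$, this shows that the number of $i\in[1,n]$ with $u(y+\varepsilon)<X_i\le u(y)$ is $\sqrt k\,(\varepsilon+o_P(1))$. By (4), therefore,
$$\sup_{u(y+\varepsilon)\le u\le u(y)}|H_n(u,A)-H_n(u(y),A)|\le2(t+2)\varepsilon+o_P(1).$$
Combine this with (17) on a finite grid of mesh $\varepsilon$, and let $\varepsilon\downarrow0$. For every $M>0$,
$$\sup_{u(M)\le u\le u(-M)}|H_n(u,A)-H_n(u_n,A)|\overset P\to0.\tag{18}$$

By (17),
$$N_{u(\pm M)}(A^*)=k+\sqrt k\,\big(\pm M+H_n(u_n,A^*)+o_P(1)\big),$$
and $H_n(u_n,A^*)$ is tight. Hence
$$\lim_{M\to\infty}\liminf_nP\big(u(M)\le\hat u\le u(-M)\big)=1.$$
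Together with (18) and the CLT, this gives $(H_n(\hat u,A_j))_{j\le d}\Rightarrow Z$. Together with (4), it gives $nP_{\hat u}(A_j)/k\to\mu_j$ in probability, and so $N_{\hat u}(A_j)/k\to\mu_j$ in probability.

The $j$th coordinate in Theorem 5 equals
$$\frac{k}{N_{\hat u}(A_1)}\left(H_n(\hat u,A_j)-\frac{P_{\hat u}(A_j)}{P_{\hat u}(A_1)}H_n(\hat u,A_1)\right),$$
so Slutsky's lemma completes the proof. ∎
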